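\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{A Short Proof That Correlated Random Graphs\\ Can Be Matched Efficiently}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barak, Chou, Lei, Schramm and Sheng gave an $n^{O(\log n)}$ time algorithm that recovers the hidden permutation between two $\gamma$-correlated \ER{} graphs, for any fixed $\gamma>0$ and average degree in $[n^{o(1)},n^{1/153}]\cup[n^{2/3},n^{1-\epsilon}]$. We give a short, elementary proof of their theorem that counts no subgraphs. Our algorithm keeps lists of candidate partners for the vertices, and improves the lists by repeating a single test.

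The algorithm is deterministic, has no gap in its range of degrees, and takes time $n^{(2/\gamma)^{O(1/\delta)}}$ at degree $n^\delta$. This is $n^{O(\log n)}$ from degree $n^{O_\gamma(1/\log\log n)}$ upwards. For fixed $\delta$ it is polynomial, as in the later work of Ding and Li.
\end{abstract}

\section{Introduction}

To \emph{match} two $n$-vertex graphs is to find a bijection between their vertices under which they share as many edges as possible. This is NP-hard in general. We consider the average-case version, in which the two graphs are noisy copies of one random graph.

\subsection{The correlated \ER{} model}

The model $\mathbb G(n,p;\gamma)$ is due to Pedarsani and Grossglauser \cite{PG11}. Start from a graph drawn from $\mathbb G(n,p)$ and make two copies of it. In each copy, independently, keep each edge with probability $\gamma$. Call the first copy $G_0$, and relabel the second by a uniformly random permutation $\pi$ to get $G_1$. An algorithm receives $G_0,G_1,p,\gamma$ and must find $\pi$. With unlimited time, the threshold for doing so in sparse graphs is $np\gamma^2\approx\log n$ \cite{CK17}.

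The main theorem of Barak, Chou, Lei, Schramm and Sheng \cite[Theorem 1.1]{BCLSS} says that quasipolynomial time suffices for all fixed $\gamma,\epsilon>0$ if
\[
np\in[n^{o(1)},n^{1/153}]\cup[n^{2/3},n^{1-\epsilon}].
\]
Their running time is $n^{O(\log n)}$, and they also allow $\gamma=(\log n)^{-o(1)}$. Their proof constructs large families of asymmetric, strictly balanced graphs with sparse pairwise intersections, and estimates second moments of their counts. Ding and Li \cite{DL25} later achieved polynomial time for constant correlation and $np\ge n^{\Omega(1)}$. Their algorithm is an iteration that reuses the same edges in each round, and they control the resulting dependence by a delicate comparison with a Gaussian process.

\subsection{Our results}

\begin{theorem}[Recovery]\label{thm:main}
Fix $b>0$. Let $p\le1/2$, write $np=n^\delta$, and suppose that $\gamma\ge(\log n)^{-b}$ and $\delta\ge\log\log n/\sqrt{\log n}$. There is a deterministic algorithm that, given a sample from $\mathbb G(n,p;\gamma)$, outputs $\pi$ with probability $1-o(1)$. It runs in time $n^{2K+O(1)}$, where $K\le(2/\gamma)^{450/\delta}$.
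\end{theorem}

\begin{corollary}\label{cor:main}
For $p\le1/2$, the permutation can be recovered with probability $1-o(1)$ in time $n^{O(\log n)}$ whenever
\begin{equation}\label{eq:range}
\delta\ \ge\ 450\,\frac{\log(2/\gamma)}{\log\log n}.
\end{equation}
In particular, if $\gamma$ is fixed or $\gamma=(\log n)^{-o(1)}$, this holds for all $np\in[n^{o(1)},n/2]$.
\end{corollary}

Indeed, since $\delta\le1$, condition \eqref{eq:range} implies the hypotheses of Theorem~\ref{thm:main}, and it gives $K\le\log n$. The corollary contains the main theorem of \cite{BCLSS} and fills the gap between its two intervals. For fixed $\gamma$ and $\delta$, Theorem~\ref{thm:main} also gives the polynomial running time of \cite{DL25}.

\paragraph{The meaning of $n^{o(1)}$.}
One claim of \cite{BCLSS} is not proved here. The detailed restatement of their theorem (Theorem 3.2 there) asserts time $n^{O(\log n)}$ down to $\delta=\Omega((\log\log n)^2/\sqrt{\log n})$. Our algorithm is correct on all of that range, but we obtain time $n^{O(\log n)}$ only under \eqref{eq:range}.

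However, their argument also needs \eqref{eq:range}, up to the value of the constant. It uses a family $\mathcal H$ of graphs with $v=\Theta(\log n)$ vertices and $e\ge v$ edges, and in their Section 3.5 it requires both
\[
n^vp^e<1\qquad\text{and}\qquad|\mathcal H|\,v\,n^{v-1}(p\gamma^2)^e\ge1 .
\]
Together these force $|\mathcal H|\ge(n/v)\gamma^{-2v}=(2/\gamma)^{\Omega(v)}$. Their sparse family has at most one member for each cubic graph on $O(\delta v)$ vertices, so $|\mathcal H|\le v^{O(\delta v)}$. Hence $\delta=\Omega(\log(2/\gamma)/\log\log n)$. Whatever the constant in this last condition, Theorem~\ref{thm:main} gives quasipolynomial time under it.

Ding, Du and Li \cite{DDL23} likewise quote the result of \cite{BCLSS} for degrees $n^{\Omega(1/\log\log n)}$. Their lower bound for low-degree polynomials suggests that for small fixed $\gamma$ and $\delta=o(1/\log\log n)$ there is no quasipolynomial algorithm at all.

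\paragraph{Hypothesis testing.}
The second theorem of \cite{BCLSS}, on detecting correlation, needs no separate algorithm.

\begin{corollary}[Distinguishing]\label{cor:test}
Under the hypotheses and within the time bound of Theorem~\ref{thm:main}, a deterministic algorithm distinguishes $\mathbb G(n,p;\gamma)$ from two independent samples of $\mathbb G(n,p\gamma)$, with error probability $o(1)$.
\end{corollary}

\subsection{Approach and techniques}

Here is the idea, informally. Suppose that every vertex of $G_1$ has a list of $\beta n$ candidate partners in $G_0$, and that half of the lists contain the true partner. To test a pair $(u,v)$, count the pairs $(x,y)$ such that $x$ is a neighbor of $u$, $y$ is a neighbor of $v$, and $x$ is on the list of $y$. For a true pair, the count is higher by about $k=\gamma/\sqrt\beta$ standard deviations. If false pairs have exponential tails, the test produces new lists of length about $e^{-k}n$. Once $\beta$ is small enough in terms of $\gamma$, this is a large improvement, and we can repeat it. To start, we guess a few true pairs and use the balls around them as lists.

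Two observations keep the proof short.

\paragraph{Each round can use new vertices.}
The gain from a round is exponential in $k$, so we can afford to lose factors polynomial in $k$. We therefore run each round on its own block of about $n/k$ vertices. Since $k$ doubles each time, the blocks together occupy a small part of the graph. Almost all tests then read edges that are independent of the past.

\paragraph{The test can be made sound for any lists.}
We subtract from the count an explicit bound on its log moment generating function. The tail bound $e^{-k}$ is then just Markov's inequality, and it needs no assumption on the lists or on the edges at $u$. This handles the vertices $u$ whose edges were already seen in the other graph. It also shows that wrong initial guesses do no harm, so we never have to identify the right one.

\subsection{Related work}

The closest work is that of Ding and Li \cite{DL22,DL25}; see also the variant for Gaussian matrices in \cite{Li24}. The plan of guessing a bounded number of true pairs, growing balls around them, and amplifying the signal by iteration is theirs. Exhaustive search over such \emph{seeds} goes back to Lipton \cite{Lip78}. Mossel and Xu \cite{MX20} combined it with large neighborhoods, obtaining time $n^{O(\log n)}$ when $1/\delta$ is an integer. One of their algorithms also counts pairs of neighbors that pass an earlier test, an idea familiar from heuristics such as \cite{SXB08}.

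Running successive stages on separate blocks of vertices comes from Mao, Rudelson and Tikhomirov \cite{MRT21}, who use three blocks at correlation $1-o(1)$. Our final boosting step is the standard common-neighbor refinement; compare \cite{YG13,BCLSS,MRT23}. What we add is the list iteration and its analysis, Lemmas~\ref{lem:test} and~\ref{lem:double}.

When the squared correlation exceeds Otter's constant $0.338\ldots$, methods based on trees work in much sparser graphs \cite{MWXY23,CWY26}. They do not cover small $\gamma$.

\subsection{Organization}

Section~\ref{sec:test} analyzes the test. Section~\ref{sec:recovery} gives the algorithm and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:test}. The initial lists are constructed in Section~\ref{sec:initial}.

\paragraph{Notation.}
Put $q=p\gamma$ and $d=nq$. Logarithms are natural, $n$ is large, and ``whp'' means with probability $1-o(1)$. In the analysis we condition on $\pi$ and identify each vertex $u$ of $G_0$ with the vertex $\pi(u)$ of $G_1$. The true pairs are then the pairs $(v,v)$. Let $A$ and $B$ be the adjacency matrices of $G_0$ and $G_1$. The vectors $(A_{xy},B_{xy})$ are independent over unordered pairs $\{x,y\}$, with
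\[
\E A_{xy}=\E B_{xy}=q,\qquad \E[A_{xy}B_{xy}]=\gamma q,\qquad \operatorname{Cov}(A_{xy},B_{xy})=\gamma q(1-p)\ge\gamma q/2 .
\]
The \emph{edges inside} a set $U$ are the variables $(A_{xy},B_{xy})_{x,y\in U}$.

Besides the inequalities of Markov and Chebyshev, we use two standard bounds (see \cite{McD89}).
\begin{itemize}
\item \emph{Chernoff.} If $Z$ is a sum of independent indicators, $\nu\ge\E Z$ and $0<\epsilon\le1$, then $\Pr[Z\le(1-\epsilon)\E Z]\le e^{-\epsilon^2\E Z/2}$ and $\Pr[Z\ge(1+\epsilon)\nu]\le e^{-\epsilon^2\nu/3}$.
\item \emph{Bounded differences.} If $Z$ is a function of at most $n$ independent random vectors, and changing one of them changes $Z$ by at most $c$, then $\Pr[Z\le\E Z-s]\le e^{-2s^2/(nc^2)}$ for $s>0$.
\end{itemize}

\section{Distinguishing true and false pairs}\label{sec:test}

\begin{definition}[Lists and scores]
A \emph{list system} $L$ assigns to each vertex $y$ of $G_1$ a set $L_y$, possibly empty, of vertices of $G_0$. Let $T=|\{y:y\in L_y\}|$ be the number of correct lists. The \emph{noise} $\sigma\ge1$ and the \emph{strength} of $L$ are given by
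\[
\sigma^2=\max\Big\{1,\ q\max_y|L_y|,\ q^2\sum_y|L_y|\Big\},\qquad \str(L)=\frac{\gamma qT}{8\sigma}.
\]
The \emph{score} of a vertex $u$ of $G_0$ and a vertex $v$ of $G_1$ is
\[
S_L(u,v)=\sum_y\Big(w_yB_{vy}-q(e^{w_y}-1)\Big),\qquad\text{where}\quad w_y=\frac1\sigma\sum_{x\in L_y}(A_{ux}-q).
\]
\end{definition}

Scores can be computed without knowing $\pi$; strength appears only in the analysis. We say that $L$ is \emph{confined to} a fixed set $U$ if it is determined by the edges inside $U$, all of its lists are subsets of $U$, and $L_y=\emptyset$ for $y\notin U$.

\begin{lemma}[The test]\label{lem:test}
Let $L$ be confined to $U$, and condition on the edges inside $U$. Let $v\notin U$ and $k\ge1$.
\begin{enumerate}
\item[(a)] For every $u\ne v$, whether in $U$ or not, $\Pr[S_L(u,v)\ge k]\le e^{-k}$.
\item[(b)] If $\str(L)\ge k$, then $\Pr[S_L(v,v)<k]\le5/(\gamma k)$.
\end{enumerate}
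\end{lemma}

\begin{proof}
(a) The weights $w_y$ vanish outside $U$ and depend only on pairs of vertices that do not contain $v$. So they are independent of $(B_{vy})_{y\in U}$, and
\[
\E\big[e^{S_L(u,v)}\,\big|\,w\big]=\prod_{y\in U}\big(1+q(e^{w_y}-1)\big)\,e^{-q(e^{w_y}-1)}\le1 .
\]
Now apply Markov's inequality.

(b) For $x\in U$ let $\xi_x=A_{vx}-q$ and $\eta_x=B_{vx}-q$. The vectors $(\xi_x,\eta_x)$ are independent and centered. We have $S_L(v,v)=Q/\sigma-R$, where
\[
Q=\sum_y\sum_{x\in L_y}\xi_x\eta_y,\qquad R=q\sum_y(e^{w_y}-1-w_y)\ge0 .
\]

The mean of $Q$ is $\mu\ge\gamma qT/2\ge4k\sigma$. Two terms $\xi_x\eta_y$ and $\xi_{x'}\eta_{y'}$ are uncorrelated unless $\{x,y\}=\{x',y'\}$. A term has variance at most $q$ if $x=y$, and at most $q^2$ otherwise. Hence
\[
\Var Q\le qT+2q^2\sum_y|L_y|\le2\mu/\gamma+2\sigma^2 ,
\]
and Chebyshev's inequality gives
\[
\Pr[Q<2k\sigma]\le\Pr[Q<\mu/2]\le\frac8{\gamma\mu}+\frac{8\sigma^2}{\mu^2}\le\frac3{\gamma k}.
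\]

Next, $e^z\le1+z+z^2$ for $|z|\le1$, so $\E e^{\xi_x/\sigma}\le1+q/\sigma^2$. As $q|L_y|\le\sigma^2$, it follows that
\[
\E e^{w_y}\le e^{q|L_y|/\sigma^2}\le1+2q|L_y|/\sigma^2 .
\]
Since $\E w_y=0$, we get $\E R\le2q^2\sum_y|L_y|/\sigma^2\le2$, and so $\Pr[R>k]\le2/k$. If $Q\ge2k\sigma$ and $R\le k$, then $S_L(v,v)\ge k$.
\end{proof}

\section{Recovering the permutation}\label{sec:recovery}

From now on we assume the hypotheses of Theorem~\ref{thm:main}. Set
\[
k_0=\lceil1000/\gamma\rceil,\qquad k_t=2^tk_0,\qquad M=k_0^{\lceil8/\delta\rceil},\qquad K=M^5,
\]
and let $r$ be the least integer with $k_r\ge3K\log n$. Since $k_0\le(2/\gamma)^{10}$ and $\lceil8/\delta\rceil\le9/\delta$, we have $K\le(2/\gamma)^{450/\delta}$. The hypotheses give $\log K=O(\sqrt{\log n})$ and $d=\gamma n^\delta\ge n^{\delta/2}$, so that $\log d\ge\frac12\sqrt{\log n}\,\log\log n$. Therefore
\begin{equation}\label{eq:small}
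1/\gamma,\ \ \log n,\ \ K\ \text{ and }\ k_r\quad\text{are all }d^{o(1)}.
\end{equation}

\subsection{The recovery algorithm}

Fix disjoint sets of labels $I_0,\dots,I_r\subseteq[n]$ with $|I_t|=\lceil n/k_t\rceil$. Let $X_t$ be the set of vertices of $G_0$ with labels in $I_t$, and let $Y_t$ be the same for $G_1$. For the analysis, put $U_t=\bigcup_{s\le t}(X_s\cup Y_s)$. Then $|U_r|\le5n/k_0$, and $X_{t+1}\cap Y_{t+1}$ is disjoint from $U_t$.

Over the choice of $\pi$, the size of $X_t\cap Y_t$ is hypergeometric, with mean at least $n/k_t^2$ and variance at most its mean. By Chebyshev's inequality,
\begin{equation}\label{eq:overlap}
|X_t\cap Y_t|\ge\frac n{2k_t^2}\qquad(0\le t\le r)
\end{equation}
except with probability $\sum_t4k_t^2/n=o(1)$. We fix a $\pi$ satisfying \eqref{eq:overlap}, so that only the edges remain random.

The following proposition is proved in Section~\ref{sec:initial}.

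\begin{proposition}[Initial lists]\label{prop:initial}
There is a fixed set of at most $n^{2K}$ guesses, and for each guess a polynomial-time computable list system $L^0$ confined to $U_0$, such that whp some guess has $\str(L^0)\ge k_0$.
\end{proposition}

\begin{algorithm}[Recovery]\label{alg}
On input $(G_0,G_1)$:
\begin{enumerate}
\item For each guess, compute $L^0$, and then $L^1,\dots,L^r$ as follows. For $v\in Y_{t+1}$, set
\[
L^{t+1}_v=\{u\in X_{t+1}:S_{L^t}(u,v)\ge k_t\}
\]
if this set has at most $n/k_t^8$ elements. All other lists of $L^{t+1}$ are empty.
\item For each vertex $v$ of $G_1$, let $\tau(v)$ be a vertex $u$ of $G_0$ such that $S_{L^r}(u,v)\ge k_r$ for at least one guess. If there is none, choose $\tau(v)$ arbitrarily.
\item Repeat $\lceil\log_2n\rceil$ times: for all $v$ simultaneously, replace $\tau(v)$ by a vertex $u$ maximizing
\[
N_\tau(u,v)=\sum_yA_{u,\tau(y)}B_{vy}.
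\]
\end{enumerate}
Output $\tau^{-1}$ if $\tau$ is a bijection.
\end{algorithm}

The running time is $n^{2K+O(1)}$.\footnote{We write as if scores were exact. It is enough to compute an upper estimate within additive error $1$, which takes polynomial time since $|w_y|\le n$. This multiplies the bound in Lemma~\ref{lem:test}(a) by $e$, and both uses of that bound have room for this factor.} By induction, $L^t$ is confined to $U_t$ for every guess.

\subsection{Each round doubles the strength}

\begin{lemma}\label{lem:double}
Let $t<r$, condition on the edges inside $U_t$, and suppose that $\str(L^t)\ge k_t$. Then $\str(L^{t+1})\ge k_{t+1}$ with probability at least $1-1/n$.
\end{lemma}

\begin{proof}
Write $k=k_t$ and $F=X_{t+1}\cap Y_{t+1}$. The set $F$ is disjoint from $U_t$, and $|F|\ge n/(8k^2)$ by \eqref{eq:overlap}. Let $J(u,v)$ be the indicator of $S_{L^t}(u,v)\ge k$, and put
\[
Z=\sum_{v\in F}\Big(J(v,v)-\frac{k^8}n\sum_{u\in X_{t+1}}J(u,v)\Big).
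\]
The term of $v$ is at most $1$. It is positive only if $J(v,v)=1$ and the list of $v$ is short enough to be kept. So $L^{t+1}$ has at least $Z$ correct lists. By Lemma~\ref{lem:test}, $\gamma k\ge1000$ and \eqref{eq:small},
\[
\E Z\ge|F|\Big(1-\frac5{\gamma k}-\frac{k^8}n\big(1+ne^{-k}\big)\Big)\ge\frac34|F| .
\]

Now $Z$ is a function of the independent vectors $(A_{zx},B_{zx})_{x\in U_t}$, one for each $z\notin U_t$. The vector of $z$ affects only $J(z,\cdot)$ and $J(\cdot,z)$, so it changes $Z$ by at most $1+2k^8$. By bounded differences, $Z\ge|F|/2\ge n/(16k^2)$ except with probability $e^{-\Omega(n/k^{20})}\le1/n$.

Every list of $L^{t+1}$ has size at most $n/k^8$, so its noise satisfies $\sigma^2\le\max\{1,d/k^8,d^2/k^8\}=d^2/k^8$. When $Z\ge n/(16k^2)$, this gives
\[
\str(L^{t+1})\ge\frac{\gamma q\cdot n/(16k^2)}{8d/k^4}=\frac{\gamma k^2}{128}\ge2k .\qedhere
\]
\end{proof}

\subsection{Partial solution}

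An \emph{error} of $\tau$ is a vertex $v$ with $\tau(v)\ne v$.

\begin{lemma}\label{lem:partial}
Whp the map $\tau$ computed in step 2 has at most $\gamma n/40$ errors.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:test}(a) to all guesses, all $v\notin U_r$ and all $u\ne v$. Except with probability $n^{2K+2}e^{-k_r}\le n^{2-K}$, none of these scores $S_{L^r}(u,v)$ reaches $k_r$.

By Proposition~\ref{prop:initial}, whp some guess has $\str(L^0)\ge k_0$. Take the first such guess; it is determined by the edges inside $U_0$. Applying Lemma~\ref{lem:double} $r=O(\log n)$ times, we find that whp this guess has $\str(L^r)\ge k_r$. In that case, by Lemma~\ref{lem:test}(b), the expected number of $v\notin U_r$ with $S_{L^r}(v,v)<k_r$ is at most $5n/(\gamma k_r)$. By Markov's inequality there are at most $n/k_0$ such vertices, except with probability $5k_0/(\gamma k_r)\le k_0^2/k_r\le1/\log n$.

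Every other $v\notin U_r$ has $\tau(v)=v$. So there are at most $|U_r|+n/k_0\le6n/k_0\le\gamma n/40$ errors.
\end{proof}

\subsection{Boosting to an exact solution}

\begin{lemma}\label{lem:boost}
Whp, step 3 removes all errors from every map $\tau$ that has at most $\gamma n/40$ errors.
\end{lemma}

\begin{proof}
We claim that whp the graphs have two properties.
\begin{enumerate}
\item[(i)] $N_{\mathrm{id}}(v,v)\ge0.9\gamma d$ and $N_{\mathrm{id}}(u,v)\le0.6\gamma d$ for all $u\ne v$.
\item[(ii)] For every set $W$ of size $s$ with $1\le s\le\gamma n/40$, fewer than $s/2$ vertices have $\gamma d/10$ or more $G_1$-neighbors in $W$.
\end{enumerate}
The two variables in (i) have laws $\Bin(n-1,\gamma q)$ and $\Bin(n-2,q^2)$, and $q^2\le\gamma q/2$. So (i) follows from Chernoff's bound and \eqref{eq:small}.

If (ii) fails for $W$, there is a set $W'$ of size $s'=\lceil s/2\rceil$ such that at least $s'\gamma d/20$ edges of $G_1$ have one end in $W$ and the other in $W'$. (The sets may overlap, but each edge is counted at most twice.) For fixed $W$ and $W'$, the number of such edges is binomial with mean at most $ss'q\le s'\gamma d/40$. So this event has probability at most $e^{-s\gamma d/240}\le n^{-3s}$. There are at most $n^{2s}$ pairs $(W,W')$, and summing over $s$ proves (ii).

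Now let $W$ be the set of errors of $\tau$. If $v$ has fewer than $\gamma d/10$ neighbors in $W$ in the graph $G_1$, then $|N_\tau(u,v)-N_{\mathrm{id}}(u,v)|<\gamma d/10$ for every $u$. By (i), the unique maximizer is then $u=v$. So a map without errors is left unchanged, and by (ii) a map with $s\ge1$ errors is replaced by one with fewer than $s/2$. After $\lceil\log_2n\rceil$ repetitions no errors remain.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg}, whose running time was bounded above. Lemma~\ref{lem:boost} holds for all maps at once, so it applies to the map of Lemma~\ref{lem:partial}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
Answer ``correlated'' if Algorithm~\ref{alg} outputs a permutation under which the graphs share at least $\frac34\gamma q\binom n2$ edges. For correlated graphs this happens whp, since the output is whp $\pi$, and the number of edges shared under $\pi$ has law $\Bin(\binom n2,\gamma q)$. For independent graphs, the number shared under a fixed permutation has law $\Bin(\binom n2,q^2)$ with $q^2\le\gamma q/2$. It reaches the threshold with probability $e^{-\Omega(\gamma dn)}=o(1/n!)$, so whp no permutation does.
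\end{proof}

\section{Initial lists}\label{sec:initial}

It remains to prove Proposition~\ref{prop:initial}. Write $k=k_0$. The lists will be balls of radius $\ell$ around $j$ seeds.

\paragraph{Choosing the radius and the number of seeds.}
Let $\ell\ge0$ be the largest integer for which $m:=(2d)^\ell\le n/M^3$. Since $d\ge n^{\delta/2}$, we have $\ell\le2/\delta$, and so $M\ge k^{3\ell+2}$. Let $j=M^2$ if $qm\ge1/M$, and $j=M^5$ otherwise. Then
\begin{equation}\label{eq:seeds}
M^2\le j\le K,\qquad jqm\ge M,\qquad jm\le n/M .
\end{equation}
In the first case this is immediate. In the second, the maximality of $\ell$ gives $qm>1/(2M^3)$, so $jqm>M^2/2\ge M$. Also $jm<M^4/q=M^4n/d\le n/M$ by \eqref{eq:small}.

\paragraph{The construction.}
A \emph{guess} consists of vertices $a_1,\dots,a_j\in X_0$ and $b_1,\dots,b_j\in Y_0$. There are at most $n^{2K}$ guesses. Say that $b_i$ \emph{covers} the vertices within distance $\ell$ of it in the induced graph $G_1[Y_0]$. If $b_i$ is the first seed to cover $y$, let $L^0_y$ be the ball of radius $\ell$ around $a_i$ in $G_0[X_0]$. If no seed covers $y$, let $L^0_y=\emptyset$. This system is confined to $U_0$ and computable in polynomial time.

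\medskip
Let $H$ be the graph on $X_0\cap Y_0$ formed by the edges common to $G_0$ and $G_1$. It has law $\mathbb G(h,\gamma q)$, where $h\ge n/(2k^2)$ by \eqref{eq:overlap}.

\begin{lemma}\label{lem:balls}
Whp every ball of radius $\ell$ in $G_0$ or $G_1$ has at most $m$ vertices, and every ball of radius $\ell$ in $H$ has at least $m/k^{3\ell}$ vertices.
\end{lemma}

\begin{proof}
By Chernoff's bound, whp all degrees in $G_0$ and $G_1$ are at most $2d-1$. Balls of radius $i$ in $G_0$, $G_1$ and $H$ then have at most $(2d)^i$ vertices.

Fix a nonempty $W\subseteq V(H)$ with $|W|\le1/q$, and let $W^+$ consist of $W$ and its neighbors in $H$. The vertices of $H$ belong to $W^+$ independently, each with probability at least $1-e^{-\gamma q|W|}\ge\gamma q|W|/2$. Hence $\E|W^+|\ge\gamma d|W|/(4k^2)$, and
\[
|W^+|\ge\frac{\gamma d}{8k^2}|W|\ge\frac{2d}{k^3}|W|
\]
except with probability $e^{-\gamma d|W|/(32k^2)}\le n^{-2|W|}$. By a union bound, whp this holds for all such $W$. A ball of radius less than $\ell$ has at most $m/(2d)\le1/q$ vertices. So we may apply the inequality $\ell$ times, starting from a single vertex.
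\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:initial}]
Assume the conclusion of Lemma~\ref{lem:balls}. We choose seeds $a_i=b_i\in V(H)$ one at a time. At each step, the earlier seeds cover at most $jm\le n/M\le h/2$ vertices. So at least $h/2$ vertices of $H$ are uncovered, and each of them is within $H$-distance $\ell$ of at least $m/k^{3\ell}$ vertices. By averaging, some vertex of $H$ is within $H$-distance $\ell$ of at least $m/(2k^{3\ell})$ uncovered vertices. Take it as the next seed. Since $H$ is a subgraph of both $G_0[X_0]$ and $G_1[Y_0]$, these uncovered vertices are now covered and receive correct lists.

For the resulting guess, $T\ge jm/(2k^{3\ell})$. There are at most $jm$ nonempty lists, each of size at most $m$, so
\[
\sigma^2\le\max\{1,\ qm,\ jq^2m^2\}=\max\{1,\ jq^2m^2\}.
\]
Using \eqref{eq:seeds}, $\gamma k\ge16$ and $M\ge k^{3\ell+2}$, we conclude that
\[
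\str(L^0)\ge\frac\gamma{16k^{3\ell}}\min\big\{jqm,\sqrt j\big\}\ge\frac M{k^{3\ell+1}}\ge k .\qedhere
\]
\end{proof}

\section*{Discussion and open problems}

The only expensive part of the algorithm is the search over seeds. The balls around a true pair lose a fraction of their overlap at each of about $1/\delta$ levels, and we compensate with a number of seeds exponential in $1/\delta$. The low-degree bounds of \cite{DDL23} suggest that for small $\gamma$ an exponential dependence of this kind is unavoidable. Time $n^{O(\log n)}$ for $\delta=o(1/\log\log n)$ and arbitrarily small fixed $\gamma$ would go against that prediction, and as far as we know it remains open. We have not tried to optimize the constant $450$, and it would be interesting to find the right exponent.

\end{document}
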